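\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}

\begin{document}
\title{\bf On the relativistic Toda lattice -- classification of B\"acklund transformations and optimal integrable discretizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every algebraic B\"acklund transformation of finite rank of the relativistic Toda lattice is shown to factor into elementary ones. It follows that a discretization which commutes with the flow and uses $r$ auxiliary fields has order at most $r$. This bound is attained for every $r$ by schemes that preserve positivity on the infinite lattice for all step sizes. Their worst-case global error is computed exactly.
\end{abstract}

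\section{Introduction}
In the variables of \cite{BR}, the relativistic Toda lattice (RTL) of Ruijsenaars \cite{Ru} reads
\begin{equation}\label{rtl}
Du_n=u_n(v_{n-1}-v_n),\qquad Dv_n=v_n(v_{n-1}-v_{n+1}+u_n-u_{n+1}),
\end{equation}
where $D=d/dt$. It expresses the compatibility, for all $z$, of
\begin{equation}\label{lax}
\psi_{n+1}=(z-u_n)\psi_n-zv_{n-1}\psi_{n-1},\qquad D\psi_n=v_{n-1}(z\psi_{n-1}-\psi_n).
\end{equation}

B\"acklund transformations (BTs) of the RTL have been obtained from Laurent biorthogonal polynomials \cite{KMZ}, from duality transformations \cite{Ad} and from a bilinear form \cite{VYZ}. Suris \cite{S96} found four first-order integrable maps in the RTL hierarchy. He also showed that general functions of the Lax matrix give integrable maps, so the existence of higher-order ones is implicit in his work. Casorati determinant solutions are in \cite{MKO}, and local forms of integrable schemes are treated in \cite{S03,Ts}. Vinet, Yu and Zhang \cite{VYZ} proposed a further first-order scheme and gave its BT and Lax pair for one step size. They left open whether it is linked to the equation of Suris.

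These works construct transformations from an ansatz. For the Toda lattice, the finite-order BTs built from the spectral problem are known to be products of elementary ones \cite{LW}. We know of no result showing that a BT of the RTL must act on the Lax pair at all, and of no limit on the accuracy of its integrable discretizations. We prove the following.
\begin{enumerate}
\item Every BT of rank $r$ (informally, with $r$ auxiliary fields) is a product of $r$ elementary BTs, up to the lattice shift and one explicit birational map (Proposition \ref{class}).
\item Every discretization of rank $r$ commuting with \eqref{rtl} is a product of $r$ Suris maps. Its order is at most $r$, even after a local change of variables (Proposition \ref{barrier}).
\item Order $r$ is attained by schemes defined for all bounded positive data on $\mathbb Z$ and all step sizes. Their worst-case error is exactly linear in time, with an explicit constant (Proposition \ref{error}). The scheme of \cite{VYZ} is the case $r=1$ (Proposition \ref{link}).
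\end{enumerate}
The classification uses rational difference operators, as in \cite{CMW}, and formal solutions of the linearized equation, an idea going back to \cite{CLL}. The order bound is analogous to the barriers for linear schemes in \cite{IS}. Linear error growth is familiar for finite-dimensional integrable systems \cite{CH}; our estimate rests instead on the spectral transform of \cite{CKV}.

Section 2 recalls the elementary BTs and identifies the scheme of \cite{VYZ}. Sections 3, 4 and 5 prove the three results, and Section 6 concludes.

\section{Elementary B\"acklund transformations for the RTL}
We work in a field $E$ of characteristic zero with an automorphism $\sigma$ and a commuting derivation $D$. We write $f_n=\sigma^nf$ and consider solutions with $uv(u+v)\ne0$. The ratio $m_n=\psi_{n+1}/\psi_n$ satisfies
\begin{align}
m_n&=z-u_n-zv_{n-1}/m_{n-1},\label{R1}\\
Dm_n&=m_n^2-b_nm_n+zv_n,\qquad b_n=z-u_n-v_{n-1}+v_n.\label{R2}
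\end{align}
These are the projective forms of $\Psi_n=L_n\Psi_{n-1}$ and $D\Psi_n=V_n\Psi_n$, where
\[
L_n=\begin{pmatrix}z-u_n&-zv_{n-1}\\1&0\end{pmatrix},\qquad
V_n=\begin{pmatrix}-v_n&zv_n\\-1&z-u_n-v_{n-1}\end{pmatrix}.
\]
We call $M\in GL_2(E(z))$ a \emph{Darboux matrix} from $(u,v)$ to $(\tu,\tv)$ if its M\"obius action on $m$ carries \eqref{R1}--\eqref{R2} into the same system for $(\tu,\tv)$. Equivalently,
\begin{equation}\label{dar}
\sigma(M)L_1=c\,\tilde L_1M,\qquad DM+MV-\tilde VM=c'M
\end{equation}
with scalars $c,c'\in E(z)$. The following transformation is known \cite{S96,KMZ}.

\begin{prop}\label{elem}
Let $w$ solve \eqref{R1}--\eqref{R2} at a constant $z=a$. Then
\begin{equation}\label{B}
B_a:\qquad \tu_n=u_n\frac{1-v_n/w_n}{1-v_{n-1}/w_{n-1}},\qquad
\tv_n=v_n\frac{w_{n+1}-v_{n+1}}{w_n-v_n}
\end{equation}
solves \eqref{rtl}. It has a polynomial Darboux matrix with determinant $(v-w)(z-a)$, whose kernel at $z=a$ is spanned by $(w,1)^T$.
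\end{prop}
{\bf Proof.} We have $w_{n+1}+u_{n+1}=a(1-v_n/w_n)$, so $w=v$ would force $u+v=0$. The quantity $y_n=\tu_nw_n/u_n$ satisfies
\begin{equation}\label{y}
y_n=\tv_{n-1}w_{n-1}/v_{n-1}=w_n-v_n+\tv_{n-1}=w_{n+1}+u_{n+1}-\tu_n.
\end{equation}
Put $\tilde\psi_n=\psi_{n+1}-w_n\psi_n$ and express $\tilde\psi_{n+1}-(z-\tu_n)\tilde\psi_n+z\tv_{n-1}\tilde\psi_{n-1}$ through $\psi_{n+1}$, $z\psi_n$ and $\psi_n$. The three coefficients vanish by \eqref{y}. Both $D\tilde\psi_n$ and $\tv_{n-1}(z\tilde\psi_{n-1}-\tilde\psi_n)$ equal $(w_n-v_n)(\psi_{n+1}-(z-a+w_n)\psi_n)$. Thus $\tilde\psi$ solves \eqref{lax} for $(\tu,\tv)$. The Darboux matrix has rows $(z-u_1-w_1,-zv)$ and $(1,-w)$. \hfill$\Box$

\medskip
The \emph{mirror} $(u_n,v_n,t)\mapsto(u_{-n},v_{-n-1},-t)$ preserves \eqref{rtl}. The affine substitution $m_n^*=z-u_n-m_n$ turns \eqref{R1}--\eqref{R2} into their mirror images. So $w_n^*=a-u_n-w_n=av_{n-1}/w_{n-1}$ solves $w_n^*=a-u_n-av_n/w_{n+1}^*$ and defines
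\begin{equation}\label{Bs}
B_a^*:\qquad \tu_n=u_n\frac{1-v_{n-1}/w^*_n}{1-v_n/w^*_{n+1}},\qquad
\tv_n=v_n\frac{w^*_n-v_{n-1}}{w^*_{n+1}-v_n}.
\end{equation}
For $a\ne0$ its Darboux matrix again has determinant proportional to $z-a$ and kernel $(w,1)^T$. By \eqref{y}, $B_a^*$ with $w^*=y$ inverts $B_a$.

Let $S$ be the shift $(u,v)\mapsto(u_1,v_1)$, with Darboux matrix $L_1$. Let $T=B_0$, for which $w=-u$. The map $T$ is birational, and its inverse is its mirror image.

Comparing orders in \eqref{R1} leaves two possible orders for a Laurent series solution at $z=\infty$, and two at $z=0$. Iteration produces the solutions
\begin{equation}\label{formal}
\begin{aligned}
m^+_\infty&=z+O(1),& m^-_\infty&=v+O(z^{-1}),\\
m^+_0&=-u+O(z),& m^-_0&=-zv/u_1+O(z^2),
\end{aligned}
\end{equation}
where the subscript indicates the point of expansion. They are the only ones, since the difference $e$ of two solutions $m,m'$ of equal order obeys $e_1=zve/(mm')$, and the multiplier has nonzero order. They satisfy \eqref{R2}, since its defect obeys $e_1=zve/m^2$.

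With $h=2\epsilon$, $\gamma=1+h$ and a tilde for one time step, the scheme of \cite{VYZ} is
\begin{equation}\label{vyz}
\gamma\tilde G_nF_{n+1}-G_n\tilde F_{n+1}=h\tilde G_{n+1}F_n,\qquad
\gamma G_n\tilde F_n-\tilde G_nF_n=h\tilde G_{n+1}F_{n-1}.
\end{equation}

\begin{prop}\label{link}
In the variables
\[
u_n=\gamma\frac{F_{n-1}G_n}{F_nG_{n-1}},\qquad v_n=\gamma^2\frac{F_{n-1}G_{n+1}}{F_nG_n},
\]
the scheme \eqref{vyz} is $B^*_{-1/h}$. The field $q_n=\ln(G_{n-1}/G_n)$, with $k$ counting time steps, solves the equation of Suris,
\[
\frac{\gamma^2e^{q_n^{k+1}-q_n^k}-1}{\gamma^2e^{q_n^k-q_n^{k-1}}-1}
=\frac{1+\gamma e^{q^k_{n-1}-q^k_n}}{1+\gamma e^{q^k_n-q^k_{n+1}}}\;
\frac{1+\gamma^{-1}e^{q_n^k-q_{n+1}^{k+1}}}{1+\gamma^{-1}e^{q_{n-1}^{k-1}-q_n^k}}.
\]
\end{prop}
{\bf Proof.} With $\beta_n=\gamma^2e^{\tilde q_n-q_n}$, equations \eqref{vyz} become
\[
\frac{\tilde F_nG_n}{F_n\tilde G_n}=\frac{\beta_n-hu_n}{\gamma},\qquad
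\frac{\tilde F_nG_{n+1}}{F_n\tilde G_{n+1}}=\frac{\beta_{n+1}+hv_n}{\gamma^3}.
\]
Their quotient gives $\beta_n=1+hu_n+hv_n/\beta_{n+1}$. Their ratios at adjacent sites give \eqref{Bs} with $w^*=-\beta/h$.

Now put $s_n=1+v_n/(u_n\beta_{n+1})=1+\gamma^{-1}e^{q_n-\tilde q_{n+1}}$. Then $1+\tv_n/\tu_n=s_n(1+hv_n/\beta_{n+1})$, whence
\[
\beta_n-1=hu_ns_n=h\tu_ns_{n-1}\frac{1+\tv_n/\tu_n}{1+\tv_{n-1}/\tu_{n-1}}.
\]
Divide $\tilde\beta_n-1=h\tu_n\tilde s_n$ by this and use $v_n/u_n=\gamma e^{q_n-q_{n+1}}$. \hfill$\Box$

\section{Classification of B\"acklund transformations for the RTL}
Let $\kk$ be algebraically closed of characteristic zero. Let $K=\kk(u_n,v_n:n\in\mathbb Z)$ be the field of rational functions, with the shift $\sigma$ and the derivation \eqref{rtl}. A solution is \emph{generic} if all shifts of its two components are algebraically independent over $\kk$.

A \emph{BT of rank $r$} is a generic solution $(\tu,\tv)$ of \eqref{rtl}, in an extension of $(K,\sigma,D)$, such that the field $E=K(\tu_n,\tv_n:n\in\mathbb Z)$ satisfies
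\[
\operatorname{trdeg}(E/K)=r<\infty,\qquad \{e\in E:\sigma e=e\}=\kk.
\]
The first condition allows any algebraic formulas, with any finite stencil, in finitely many auxiliary fields determined by recurrences in $n$. The second says that quantities independent of $n$ have been given constant values. No relation to \eqref{lax} is assumed.

Let $\mathcal Q$ be the skew field of fractions of $\mathcal A=E[\sigma,\sigma^{-1}]$, and let $\Omega$ be the $\mathcal A$-module of K\"ahler differentials of $E/\kk$. The elements $du,dv$ generate a free submodule. The quotient has dimension $r$ over $E$, so it is torsion, and $\mathcal Q\otimes\Omega$ has dimension two. Hence a solution in $E$ is generic exactly when its two differentials form a basis of $\mathcal Q\otimes\Omega$. They do so whenever $E$ has finite transcendence degree over the field generated by the solution. As $B_a^*$ inverts $B_a$ with one auxiliary quantity, the transformations of Section 2 preserve genericity within $E$.

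\begin{prop}\label{exist}
Every BT of finite rank has a Darboux matrix over $E(z)$.
\end{prop}
{\bf Proof.} \emph{Step 1: a solution of the linearized equation.} Let $\hat E=E((z^{-1}))$, let $\deg$ denote the degree in $z$, and put $m=m_\infty^+$. On the line $\mathcal L=\hat E\xi$ define
\begin{equation}\label{xi}
\sigma\xi=\frac{m^2}{zv}\,\xi,\qquad D\xi=(b-2m)\xi.
\end{equation}
These actions commute by \eqref{R1}--\eqref{R2}; $\xi$ is a squared eigenfunction. For the logarithmic variations $f,g$ of $u,v$, the linearization of \eqref{rtl} is
\begin{equation}\label{lin}
Df=v_{-1}g_{-1}-vg,\qquad Dg=v_{-1}g_{-1}-v_1g_1+uf-u_1f_1.
\end{equation}
Put $\eta=m\xi/z$ and
\begin{equation}\label{sq}
f=\eta-\eta_{-1}=\frac{2m-z+u}{z}\,\xi,\qquad g=\xi_1-\xi=\Big(\frac{m^2}{zv}-1\Big)\xi.
\end{equation}
Substitution gives $D\eta=-vg$ and $D\xi=-(v_{-1}g_{-1}+vg+uf)$. So \eqref{sq} solves \eqref{lin}.

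\emph{Step 2: transport by the BT.} On $\mathcal L$, both $\sigma$ and $D$ raise degrees by one. Each nonzero element of $\mathcal A$ therefore acts bijectively, by a geometric series, and $\mathcal L$ is a $\mathcal Q$-module. The $\kk$-derivations $E\to\mathcal L$ commuting with $\sigma$ are the $\mathcal Q$-linear maps $\mathcal Q\otimes\Omega\to\mathcal L$.

Let $\partial$ be the one with $\partial u=uf$ and $\partial v=vg$. The commutator $[\partial,D]$ is another such derivation. It kills $u$ and $v$, so it is zero. Thus $\tilde f=\partial\tu/\tu$ and $\tilde g=\partial\tv/\tv$ solve \eqref{lin} for $(\tu,\tv)$. They are not both zero, because $(\tu,\tv)$ is generic. As $D$ is injective, $\tilde g\ne0$. Expanding $d\tv$ in the basis $du,dv$ and clearing denominators, we get
\begin{equation}\label{meet}
0\ne A\tilde g=A'f+A''g\qquad\text{for some }A,A',A''\in\mathcal A.
\end{equation}

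\emph{Step 3: $\tilde g$ comes from a squared eigenfunction.} The series $p=\tilde g_1/\tilde g$, $q=D\tilde g/\tilde g$ and $s=\tilde f/\tilde g$ satisfy $\deg p=1$, $q=-z+O(1)$ and
\begin{equation}\label{triple}
\begin{gathered}
Ds+qs=\tv_{-1}/p_{-1}-\tv,\qquad
q=\tv_{-1}/p_{-1}-\tv_1p+\tu s-\tu_1s_1p,\\
Dp/p=q_1-q.
\end{gathered}
\end{equation}
The first equation gives $\deg s=-1$. Let $(p',q',s')$ be another triple with these properties, and put $j=\deg(q-q')\le0$ and $d=\deg(p-p')$. The first equation gives $\deg(s-s')\le\max(j-2,d-3)$. The second then gives
\[
q-q'=-\tv_1(p-p')+O(z^{\max(j,d)-1}),
\]
so $j=d$. In particular, $q=q'$ implies $p=p'$. If $q\ne q'$, then $p/p'=1+O(z^{j-1})$. By the third equation, the leading coefficient of $q-q'$ is then fixed by $\sigma$, and so lies in $\kk$.

Formula \eqref{sq} for $(\tu,\tv)$ supplies such a triple. It remains one when $z$ is replaced by any $\zeta\in z+\kk[[z^{-1}]]$. If $q-q'(\zeta)=cz^j+\cdots$, replacing $\zeta$ by $\zeta-cz^j$ lowers $j$. In the limit, $q=q'(\zeta)$ and $p=p'(\zeta)$. Hence
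\[
\tilde g=\Big(\frac{\tilde m^2}{\zeta\tv}-1\Big)\tilde\xi,\qquad \tilde m=\tilde m_\infty^+(\zeta),
\]
where $\tilde\xi\in\mathcal L$ obeys \eqref{xi} with $\tu,\tv,\zeta,\tilde m$ in place of $u,v,z,m$.

\emph{Step 4: two modules coincide.} Let $F=E(z,\zeta)\subset\hat E$. A series algebraic over $F$ is algebraic over $E_0((z^{-1}))$ for some $E_0$ finitely generated over $\kk$. By Puiseux's theorem its coefficients are algebraic over $E_0$. On the other hand, the coefficient of $z^{-j}$ in $m^+_\infty$ is the first to involve $u_{-j}$, through the term $-v_{-1}\cdots v_{-j}u_{-j}$. So $m_\infty^+$ is transcendental over $F$. By the mirror symmetry so is $m_\infty^-$, and the same holds for $\tilde m^\pm_\infty(\zeta)$. Thus
\[
Y=(F+Fm+Fm^2)\xi,\qquad \tilde Y=(F+F\tilde m+F\tilde m^2)\tilde\xi
\]
are three-dimensional. Identify $\phi(m)\xi\in Y$ with the polynomial $\phi(X)$. Then $\sigma$ acts by
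\begin{equation}\label{act}
\phi(X)\longmapsto \frac{X^2}{zv}\,(\sigma\phi)\Big(z-u_1-\frac{zv}{X}\Big).
\end{equation}
Over $\hat E$ this action is diagonal in the basis
\[
(X-m_\infty^+)^2,\qquad (X-m_\infty^+)(X-m_\infty^-),\qquad (X-m_\infty^-)^2,
\]
with multipliers of degrees $-1,0,1$. As these degrees differ, a polynomial spanning a stable line is proportional to one of the three. It then has $m_\infty^+$ or $m_\infty^-$ as a root, which is impossible over $F$. The action \eqref{act} respects the discriminant form, so the orthogonal complement of a stable plane would be a stable line. Hence $Y$, and likewise $\tilde Y$, is a simple $F[\sigma^{\pm1}]$-module. By \eqref{meet} they intersect nontrivially, so $Y=\tilde Y$.

\emph{Step 5: $\zeta=z$.} The fields $E$ and $\kk((z^{-1}))$ are linearly disjoint over the algebraically closed field $\kk$. So each discrete valuation $\nu$ of $\kk(z,\zeta)/\kk$ extends to $F$ by $\nu(\sum e_if_i)=\min\nu(f_i)$, for $f_i\in\kk(z,\zeta)$ and $\kk$-independent $e_i\in E$. The extension satisfies $\nu(\sigma f)=\nu(f)$ and $\nu(Df)\ge\nu(f)$.

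Fix a basis of $Y$, and let $|y|$ be minus the least valuation of the coordinates of $y$. For $\tau=D,\sigma$ put
\[
\Gamma(\tau)=\max\Big(0,\ \sup_{y}\limsup_{j\to\infty}|\tau^jy|/j\Big).
\]
A change of basis alters $|y|$ by a bounded amount, so $\Gamma$ does not depend on the basis. We have
\[
D\xi=(b-2m)\xi,\quad D(m\xi)=(zv-m^2)\xi,\quad D(m^2\xi)=(2zvm-bm^2)\xi.
\]
This matrix is linear in $z$, and its leading coefficient is triangular with diagonal $1,0,-1$. Hence $\Gamma(D)=\max(0,-\nu(z))$. By \eqref{act}, the matrix of $z\sigma$ is polynomial in $z$, and modulo $z$ it sends $m^2\xi$ to $(u_1^2/v)m^2\xi$. Hence $\Gamma(\sigma)=\nu(z)$ when $\nu(z)\ge0$.

The basis $\tilde\xi,\tilde m\tilde\xi,\tilde m^2\tilde\xi$ gives the same formulas with $\zeta$. So $\nu(z)=\nu(\zeta)$ for every $\nu$. This forces $\zeta/z\in\kk$, and thus $\zeta=z$.

Finally, the ratios of elements of $Y=\tilde Y$ generate $E(z)(m)=E(z)(\tilde m)$. So $\tilde m$ is a M\"obius function of the transcendental element $m$. Its matrix is a Darboux matrix. \hfill$\Box$

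\begin{prop}\label{indep}
Let $\delta\in\kk[z]$ have degree $s$, with $\delta(0)\ne0$. Suppose that $W\in E[z]/(\delta)$ satisfies \eqref{R1} modulo $\delta$. Then its $s$ coefficients are algebraically independent over $K$.
\end{prop}
{\bf Proof.} Put $\Lambda=\kk[z]/(\delta)$. The projective line $\mathbb P^1(\Lambda)$ is a $\kk$-variety containing the affine space $\Lambda$. Let $Z_n$ be the Zariski closure of $W_n$ in it over $K$. Then $Z_0=\sigma Z_{-1}=L_0Z_{-1}$.

Call $Z_n$ \emph{free of $j$} if it is stable under the automorphisms of $K$ that add constants to $u_j$ and $v_{j-1}$. For $j\ne0$ these fix $L_0$, so
\[
Z_0\text{ is free of }j\iff Z_{-1}\text{ is free of }j\iff Z_0\text{ is free of }j+1.
\]
As $Z_0$ is free of $j$ for large $|j|$, it is free of every $j$. Hence $Z_0=Z_{-1}$ is defined over $\kk$. Its stabilizer is closed, and so contains
\[
\ell_{u,v}:X\mapsto z-u-zv/X\qquad(u\in\kk,\ v\in\kk^*).
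\]
The maps $\ell_{u,1}\ell_{0,1}^{-1}$, $\ell_{0,v}^{-1}\ell_{0,1}$ and $\ell_{0,v}\ell_{0,1}^{-1}$ send $X$ to $X-u$, $vX$ and $z+v(X-z)$. The stabilizer therefore contains, in turn,
\[
X+cz,\qquad z/X,\qquad X/(1+cX),\qquad 1/X,\qquad zX,\qquad X+cz^j\quad(c\in\kk).
\]
So $Z_0$ is invariant under all translations and contains $\Lambda$. \hfill$\Box$

\begin{prop}\label{class}
Every BT of rank $r$ has the form
\[
(\tu,\tv)=S^iT^jB_{a_r}\cdots B_{a_1}(u,v),\qquad i,j\in\mathbb Z,\quad a_1,\dots,a_r\in\kk^*,
\]
with all intermediate quantities in $E$.
\end{prop}
{\bf Proof.} Scale the Darboux matrix $M$ so that its entries are coprime polynomials. The matrices $L_1,\tilde L_1$ are invertible away from $z=0$, so $c\in E^*z^{\mathbb Z}$ in \eqref{dar}. Taking determinants shows that $c\in E^*$ and that the monic part of $\det M$ is fixed by $\sigma$. Thus $\det M\in E^*z^e\delta(z)$, with $\delta\in\kk[z]$ monic and $\delta(0)\ne0$. Coprimality also gives $c'\in E[z]$.

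By the Smith normal form, the kernel of $M$ modulo $\delta$ is a free summand of rank one. The matrix $L_1$ maps it to its shift. Since $L_1$ does not preserve the line of $(1,0)^T$ at any root of $\delta$, the kernel has a generator $(W,1)^T$, and $W$ satisfies \eqref{R1}. Proposition \ref{indep} gives $\deg\delta\le r$.

Let $a$ be a root of $\delta$ and $w=W(a)$. The second equation in \eqref{dar} shows that $w$ satisfies \eqref{R2}. The Darboux matrix $M^a$ of $B_a$ has the same kernel at $a$ as $M$. So $M(M^a)^{-1}$ is a polynomial Darboux matrix from $B_a(u,v)$ to $(\tu,\tv)$, with $\delta$ replaced by $\delta/(z-a)$. The same is true with $B_a^*$ in place of $B_a$. After $\deg\delta$ steps we reach $\delta=1$.

Now let $\delta=1$. At $z=\infty$ and at $z=0$, scale the vectors $(m^\pm,1)^T$ from \eqref{formal} to have order zero. They form a basis that is regular and invertible at that point. The matrix $M$ sends them to multiples $\lambda^\pm$ of the corresponding vectors for $(\tu,\tv)$. The signs match because $c\in E^*$ and $m^+,m^-$ have different orders.

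Let $d_\infty,d_0$ be the orders of $\lambda^+/\lambda^-$ at the two points. They add under composition, and both are congruent to $e$ modulo $2$. For $S$, the $\lambda^\pm$ have the orders of $m^\pm$, so $(d_\infty,d_0)=(-1,-1)$. For $T$, they have the orders of $m^\pm+u$, so $(d_\infty,d_0)=(-1,1)$. After a suitable $S^iT^j$ we may thus assume $d_\infty=d_0=0$.

At each of the two points, $M$ is then a scalar times a regular invertible matrix. Coprimality gives $e=0$, so $M$ is regular at infinity and independent of $z$. By \eqref{formal} its M\"obius map fixes $\infty$ and $0$, and sends $z+O(1)$ to $z+O(1)$. It is the identity, and the two solutions coincide.

Finally, $E$ is generated over $K$ by the $\deg\delta$ quantities $w$ used above. So $r\le\deg\delta$, and there are exactly $r$ factors. \hfill$\Box$

\section{Integrable full-discrete versions of the RTL}
Let $K_0=\mathbb C(u_n,v_n:n\in\mathbb Z)$. An \emph{integrable discretization} is a map $\Phi:(u,v)\mapsto(\tu,\tv)\in K_0[[h]]^2$ that is the identity at $h=0$ and commutes with the flow. The latter means that $(\tu,\tv)$ solves \eqref{rtl}. It holds, for instance, if $\Phi$ is a Poisson map preserving the Hamiltonian. A map has \emph{order} $p$ if it equals $e^{hD}+O(h^{p+1})$.

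Let $\kk$ and $\mathbb K$ be the fields of Puiseux series in $h$ over $\mathbb C$ and $K_0$. The $\sigma$-invariants of $\mathbb K$ are $\kk$. Taking lowest-order terms in $h$ shows that $(u,v)$ and $(\tu,\tv)$ are generic over $\kk$. So $\Phi$ is a BT in the sense of Section 3 whenever its rank is finite.

The four maps of Suris \cite{S96} are
\[
\mathrm I:\ B_a,\ \ w=m_\infty^+(a),\ \ a\to\infty;\qquad
\mathrm{II}:\ S^{-1}B_a,\ \ w=m_0^-(a),\ \ a\to0,
\]
and their mirror images $\mathrm I^*,\mathrm{II}^*$. Here $a\in\kk^*$, and the limits refer to $h\to0$. Each map tends to the identity, and its coefficients are Laurent polynomials in the $u_n,v_n$. By a \emph{local change of variables} we mean any power series $\chi$ in $h$ with these two properties. The rescaling by $\gamma$ and $\gamma^2$ in Proposition \ref{link} is an example.

Let $R=R_+/R_-$ be the Pad\'e approximant of $e^{-x}$ with degrees $r_\pm$, where $r_++r_-=r$. It is given by the classical formula
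\begin{equation}\label{pade}
R_\pm(x)=\frac1{r!}\int_0^\infty s^{r_\mp}(s\mp x)^{r_\pm}e^{-s}\,ds,\qquad R(x)=e^{-x}+O(x^{r+1}).
\end{equation}

\begin{prop}\label{barrier}
An integrable discretization $\Phi$ of rank $r$ is a product of $r$ Suris maps. For every local change of variables $\chi$, the order of $\chi^{-1}\Phi\chi$ is at most $r$. If it equals $r$, all factors have type $\mathrm I$ or $\mathrm I^*$, and their values $ha$ tend respectively to the zeros and the poles of one of the approximants \eqref{pade}.
\end{prop}
{\bf Proof.} We repeat the factorization in Proposition \ref{class}, keeping each intermediate solution equal to $(u,v)$ at $h=0$. Let $\alpha$ and $d$ be the orders in $h$ of $a$ and $w$. Comparing orders in \eqref{R1} gives $d=\alpha$ or $d=0$. If $\alpha=0$, the leading term of $w$ would solve \eqref{R1} in $K_0$ at a nonzero value of $z$. This contradicts Proposition \ref{indep} over $\mathbb C$, so $\alpha\ne0$.

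If $d=\alpha$, the uniqueness argument after \eqref{formal} gives $w=m^+_\infty(a)$ or $w=m_0^-(a)$. We then remove a factor of type I or II. If $d=0$, then $w^*=av_{-1}/w_{-1}$ has order $\alpha$, and we remove a factor of type $\mathrm I^*$ or $\mathrm{II}^*$. After $r$ steps a map $S^iT^j$ remains. Setting $h=0$ shows that it is the identity.

Next we linearize $B_a$ at constant $u,v,w$. Take the variations $uf\kappa^n$, $vg\kappa^n$ and $\omega\kappa^n$, and put $\theta=av/w^2$. Equation \eqref{R1} gives $\omega+uf=\theta\kappa^{-1}(\omega-wg)$. Using $\tu_n=u_n(w_{n+1}+u_{n+1})/(w_n+u_n)$, we obtain
\[
\tilde f=f-\frac{\theta J}{w+u},\qquad
\tilde g=\kappa\Big(g-\frac{J}{w-v}\Big),\qquad
J=\frac{\kappa-1}{\kappa-\theta}(uf+wg).
\]
Since $\theta u/(w+u)+w/(w-v)=1+\theta$, the determinant of this linear map is
\[
\kappa\Big(1-\frac{(\kappa-1)(1+\theta)}{\kappa-\theta}\Big)=\frac{1-\theta\kappa}{1-\theta/\kappa}.
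\]
The shift $S$ has determinant $\kappa^2$, and the mirror replaces $\kappa$ by $1/\kappa$. So each Suris map has determinant $[(1-\vartheta\kappa)/(1-\vartheta/\kappa)]^{\pm1}$ with $\vartheta\to0$. For types I and $\mathrm I^*$ the signs are $+$ and $-$, and $\vartheta\sim v/a$. For the other two types, $\vartheta\sim av/u^2$.

Fix a constant state $(\bar u,\bar v)\in(\mathbb C^*)^2$. Its image under $\chi$ is a constant state fixed by every factor. Conjugation does not change determinants. So the determinant for $\chi^{-1}\Phi\chi$ is $\Pi(\kappa)/\Pi(1/\kappa)$, where $\Pi(\kappa)=\prod_{l=1}^r(1-\vartheta_l\kappa)^{\pm1}$. By \eqref{lin}, the determinant for $e^{hD}$ is $\exp(h\bar v(\kappa^{-1}-\kappa))$. If the order is $p$, taking logarithms and keeping the positive powers of $\kappa$ gives
\[
\Pi(\kappa)=e^{-h\bar v\kappa}+O(h^{p+1}).
\]
Put $x=h\bar v\kappa$ and write $\Pi=\Pi_+(x)/\Pi_-(x)$, with degrees $r_\pm$ summing to $r$ and $\Pi_\pm(0)=1$. The coefficient of $x^i$ in $\Pi_+-\Pi_-e^{-x}$ is $O(h^{p+1-i})$.

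This function solves a linear differential equation of order $r+2$ with constant complex coefficients. Its Taylor coefficients for $0\le i\le r+1$ therefore determine $\Pi_\pm$ by a linear map independent of $h$. If $p>r$ they all tend to zero, contradicting $\Pi_\pm(0)=1$.

If $p=r$, then $\Pi_\pm$ converge, necessarily to $R_\pm$. So the numbers $h\bar v/\vartheta_l$ tend to the zeros of $R_\pm$. For types II and $\mathrm{II}^*$ they are asymptotic to $h\bar u^2/a$, and this cannot happen for every $\bar u$. For types I and $\mathrm I^*$ they are asymptotic to $ha$. \hfill$\Box$

\begin{remark}
An explicit scheme has rank zero. Hence no consistent explicit algebraic scheme commutes with the RTL, whatever its stencil.
\end{remark}

\section{Optimal discretizations on the infinite lattice}
A \emph{chain} consists of $u_0,\dots,u_{N-1}>0$ and $v_0,\dots,v_{N-2}>0$, with $v_{-1}=v_{N-1}=0$, or of a translate of such data. Terms containing a vanishing $v_n$ are omitted. Let $P_n$ solve the recurrence in \eqref{lax} with $P_0=1$.

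We use the following results of \cite{CKV}. The zeros of the $P_n$ are positive, simple and interlacing. Chains correspond bijectively to positive measures $\mu$ on $N$ points of $(0,\infty)$, up to a factor. The support, called the spectrum, is the zero set of $P_N$. For $n<N$, $P_n$ is the monic orthogonal polynomial of degree $n$ for $z^{-n}\mu$, and
\begin{equation}\label{H}
H_n:=\int P_n^2z^{-n}d\mu=\int P_n\,d\mu,\qquad H_n=v_{n-1}H_{n-1}.
\end{equation}
The flow \eqref{rtl} acts by $\mu\mapsto e^{-tz}\mu$.

Let $\mathcal X_\rho$ be the set of positive sequences on $\mathbb Z$ whose finite sections all have spectrum in $(0,\rho]$. The mirror preserves the spectrum, because $P_N$ is a tridiagonal determinant. By interlacing from both ends, $\mathcal X_\rho$ contains every positive pointwise limit of growing chains with spectrum in $(0,\rho]$. All positive data with $u_n\le U$ and $v_n\le V$ lie in $\mathcal X_\rho$ for
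\begin{equation}\label{rho}
\rho=\big(\sqrt V+\sqrt{U+V}\big)^2.
\end{equation}
Indeed, for $z\ge\rho$, induction in \eqref{R1} gives $P_{n+1}/P_n\ge\sqrt{zV}$.

Define $\Phi_h$ by applying $B_a$ for each zero $a$ of $R_+(hz)$, and $B_a^*$ for each zero of $R_-(hz)$. For $w_n$ take the continued fraction obtained by iterating \eqref{R1}. A non-real $a$ is followed at once by $\bar a$, for which we take
\begin{equation}\label{pair}
\hat w_n=\bar w_n\,\operatorname{Im}w_{n+1}/\operatorname{Im}w_n.
\end{equation}
For $B_a^*$ use the mirror prescription.

\begin{prop}\label{error}
Let $r\ge1$ and $h>0$. Suppose that $R_+$ has no zero in $[0,h\rho]$, which holds for every $h$ if $r_+$ is even. Then $\Phi_h$ is well defined and maps $\mathcal X_\rho$ into itself. Its iterates $(u^k,v^k)$ and the bounded solution of \eqref{rtl} with the same initial data satisfy, for all $k\ge1$,
\begin{equation}\label{exact}
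\sup_{\mathcal X_\rho}\ \sup_n\ \max\Big\{\Big|\ln\frac{u_n^k}{u_n(kh)}\Big|,\Big|\ln\frac{v_n^k}{v_n(kh)}\Big|\Big\}
=k\,\frac{r_+!\,r_-!}{(r!)^2}\int_0^{h\rho}\frac{x^r\,dx}{R_+(x)R_-(x)}.
\end{equation}
The expansion of $\Phi_h$ in $h$ is an integrable discretization of rank $r$ and order $r$.
\end{prop}
{\bf Proof.} By \eqref{pade}, $R_->0$ on $[0,\infty)$, and the same holds for $R_+$ if $r_+$ is even. So no parameter $a$ lies in $[0,\rho]$.

\emph{Step 1: the scheme on a chain.} Take a chain with spectrum in $(0,\rho]$. Then $w_n=P_{n+1}(a)/P_n(a)$. By interlacing,
\begin{equation}\label{cauchy}
\frac1{w_n}=\int\frac{d\nu_n(z)}{a-z}
\end{equation}
for a probability measure $\nu_n$ on $[0,\rho]$. In particular $w_n$ is non-real when $a$ is. The monic polynomials $\tilde P_n=(P_{n+1}-w_nP_n)/(z-a)$ satisfy
\[
\int\tilde P_nz^{-j}(z-a)\,d\mu=0\quad(1\le j\le n),\qquad
\int\tilde P_n\,(z-a)\,d\mu=(v_n-w_n)H_n.
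\]
For real $a$ they belong to the measure $|z-a|\mu$. The minimal property of $H_n$ then gives $|v_n-w_n|\ge\operatorname{dist}(a,[0,\rho])$.

For non-real $a$ we have $\tilde P_n(\bar a)=P_n(\bar a)\operatorname{Im}w_n/\operatorname{Im}a\ne0$. So the construction can be repeated at $\bar a$, with the ratios \eqref{pair}. It yields the polynomials of $|z-a|^2\mu$, and
\[
(v_n-w_n)(\tv_n-\hat w_n)\ge\operatorname{dist}(a,[0,\rho])^2.
\]
Thus no denominator vanishes. The calculation in Proposition \ref{elem}, with $\tilde P_N=P_N$, shows that the new recurrence coefficients are \eqref{B}; at the left end this follows by setting $z=0$. Since $B_a^*$ inverts $B_a$, the mirror steps divide $\mu$ by the same factors. Hence $\Phi_h$ acts by $\mu\mapsto R(hz)\mu$.

\emph{Step 2: comparison of two measures.} Let $\phi$ be positive and monotone on $[0,\rho]$. We claim that replacing $\mu$ by $\phi\mu$ changes each $\ln u_n$ and $\ln v_n$ by at most $|\ln\phi(\rho)-\ln\phi(0)|$. Put
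\[
\Delta_n^l=\det\Big(\int z^{i+j-l}d\mu\Big)_{0\le i,j<n}
=\sum_{z_1<\dots<z_n}\ \prod_{i<j}(z_j-z_i)^2\prod_iz_i^{-l}\mu(\{z_i\}).
\]
Heine's formula gives $u_0\cdots u_{n-1}=(-1)^nP_n(0)=\Delta_n^{n-1}/\Delta_n^n$. Together with \eqref{H}, this yields
\[
u_n=\frac{\Delta_{n+1}^{n}/\Delta_n^{n-1}}{\Delta_{n+1}^{n+1}/\Delta_n^{n}},\qquad
v_{n-1}=\frac{\Delta_{n+1}^n/\Delta_n^n}{\Delta_n^{n-1}/\Delta_{n-1}^{n-1}}.
\]
Let $C_n^l=\Delta_n^l(\phi\mu)/\Delta_n^l(\mu)$. It suffices to show
\begin{equation}\label{between}
\min\phi\le C_{n+1}^{l+e}/C_n^l\le\max\phi\qquad(e=0,1,2).
\end{equation}
For $e=0$, the ratio $\Delta_{n+1}^l/\Delta_n^l$ is the minimum of $\int P^2z^{-l}d\mu$ over real monic $P$ of degree $n$. For $e=2$, the ratio $\Delta_{n+1}^{l+2}/\Delta_n^l$ is the minimum of $\int P^2z^{-l-2}d\mu$ over real $P$ with $\deg P\le n$ and $P(0)=1$. This proves these two cases.

For $e=1$, note that $C_{n+1}^l$ is the mean of $\prod\phi(z_i)$ for the weights in the sum defining $\Delta_{n+1}^l$. Increasing tuples form a distributive lattice. The weights are log-supermodular on it, since for $x\le x'<y'\le y$
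\[
(y-x')(y'-x)-(y-x)(y'-x')=(x'-x)(y-y')\ge0.
\]
By the FKG inequality \cite{FKG}, increasing functions are positively correlated for such weights. Lowering $l$ by one multiplies the weights by the increasing function $\prod z_i$. So $C_{n+1}^l$ is monotone in $l$, and the case $e=1$ of \eqref{between} follows from the other two.

\emph{Step 3: the bound on a chain.} The polynomial $R_+'R_--R_+R_-'+R_+R_-$ has degree $r$ and is $O(x^r)$. It therefore equals its leading term, and
\begin{equation}\label{mono}
\frac{d}{dx}\ln\big(R(x)e^x\big)=(-1)^{r_+}\frac{r_+!\,r_-!}{(r!)^2}\,\frac{x^r}{R_+(x)R_-(x)}.
\end{equation}
Thus $\phi(z)=(R(hz)e^{hz})^k$ is monotone on $[0,\rho]$. Step 2, applied to $e^{-khz}\mu$, bounds the error on every chain by the right-hand side of \eqref{exact}.

\emph{Step 4: the infinite lattice.} Let growing chains with spectrum in $(0,\rho]$ converge pointwise to a positive sequence. Expanding \eqref{cauchy} at infinity shows that each moment of $\nu_n$ is a fixed polynomial in finitely many $u_j,v_j$. So $\nu_n$ converges weakly. Hence $w_n$ has a finite nonzero limit, which depends only on the limiting sequence and is non-real when $a$ is.

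By the lower bounds in Step 1, all factors in \eqref{B} and \eqref{pair} have finite nonzero limits. The transformed chains therefore converge to a positive sequence. The mirror steps are treated in the same way. Starting from finite sections, we conclude that the continued fractions converge, that $\Phi_h$ preserves $\mathcal X_\rho$, and that its iterates are the limits of those of the sections.

The first moment of $\nu_n$ is $u_n+v_{n-1}\le\rho$. So the exact solutions for the sections are uniformly bounded for all $t$. By the Arzel\`a--Ascoli theorem and uniqueness in $\ell^\infty$, they converge to the bounded solution of \eqref{rtl}. This proves the upper bound in \eqref{exact}.

\emph{Step 5: sharpness and order.} Fix positive $u_n$ with $\sup u_n<\rho$, put $v_n=\varepsilon$, and let $\varepsilon\to0$. By \eqref{rho} these data eventually lie in $\mathcal X_\rho$. By \eqref{R1} and \eqref{cauchy}, $w_n\to a-u_n$. In the limit each step fixes the $u_n$ and multiplies $v_0$ by $((a-u_1)/(a-u_0))^{\pm1}$, while the flow multiplies $v_0$ by $e^{t(u_0-u_1)}$. Hence $v_0^k/v_0(kh)\to\phi(u_1)/\phi(u_0)$. Letting $u_0\to0$ and $u_1\to\rho$ gives equality in \eqref{exact}.

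The expansion of $\Phi_h$ is a product of $r$ maps of types I and $\mathrm I^*$. It is thus an integrable discretization of rank at most $r$, with polynomial coefficients. On every chain it differs from $e^{hD}$ by $O(h^{r+1})$, so its order is $r$. By Proposition \ref{barrier} its rank is exactly $r$. \hfill$\Box$

\begin{remark}
For $r_+=0$ we have $R_-\ge1$ on $[0,\infty)$. The error at time $t=kh$ is then at most $t\rho\,(h\rho)^r/(r+1)!$ for every $h>0$. The case $r=1$ is the scheme \eqref{vyz}, whose worst-case error is $k(h\rho-\ln(1+h\rho))$. For $r_\pm=2$, the parameters $ha=3\pm i\sqrt3$ and $ha=-3\pm i\sqrt3$ give a real fourth-order scheme. In every case the product of the elementary Darboux matrices gives a discrete Lax pair through \eqref{dar}.
\end{remark}

\section{Conclusion}
The known elementary transformations generate all algebraic BTs of finite rank of the RTL. Among discretizations that commute with the flow, possibly after a local change of variables, order $p$ requires $p$ auxiliary fields. The Pad\'e schemes meet this bound, and their worst-case error on the infinite lattice is \eqref{exact}. Transformations that are not algebraic, or that depend explicitly on $t$, lie outside the classification.

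\begin{thebibliography}{99}
\bibitem{BR} M. Bruschi and O. Ragnisco, Lax representation and complete integrability for the periodic relativistic Toda lattice, Phys. Lett. A 134 (1989) 365--370.
\bibitem{Ru} S. N. M. Ruijsenaars, Relativistic Toda systems, Commun. Math. Phys. 133 (1990) 217--247.
\bibitem{KMZ} S. Kharchev, A. Mironov and A. Zhedanov, Faces of relativistic Toda chain, arXiv:hep-th/9606144.
\bibitem{Ad} V. E. Adler, On the structure of the B\"acklund transformations for the relativistic lattices, arXiv:nlin/0001072.
\bibitem{VYZ} L. Vinet, G.-F. Yu and Y.-N. Zhang, On an integrable system related to the relativistic Toda lattice -- B\"acklund transformation and integrable discretization, arXiv:1502.02752.
\bibitem{S96} Yu. B. Suris, A discrete-time relativistic Toda lattice, J. Phys. A 29 (1996) 451--465.
\bibitem{MKO} K. Maruno, K. Kajiwara and M. Oikawa, Casorati determinant solution for the discrete-time relativistic Toda lattice equation, Phys. Lett. A 241 (1998) 335--343.
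\bibitem{S03} Yu. B. Suris, The Problem of Integrable Discretization: Hamiltonian Approach, Birkh\"auser, 2003.
\bibitem{Ts} T. Tsuchida, A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion, arXiv:0906.3155.
\bibitem{LW} D. Levi and P. Winternitz, Continuous symmetries of difference equations, arXiv:nlin/0502004, Section 4.2.3.
\bibitem{CMW} S. Carpentier, A. V. Mikhailov and J. P. Wang, Rational recursion operators for integrable differential-difference equations, arXiv:1805.09589.
\bibitem{CLL} H. H. Chen, Y. C. Lee and C. S. Liu, Integrability of nonlinear Hamiltonian systems by inverse scattering method, Phys. Scr. 20 (1979) 490--492.
\bibitem{IS} A. Iserles and G. Strang, The optimal accuracy of difference schemes, Trans. Amer. Math. Soc. 277 (1983) 779--803.
\bibitem{CH} M. P. Calvo and E. Hairer, Accurate long-term integration of dynamical systems, Appl. Numer. Math. 18 (1995) 95--105.
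\bibitem{CKV} J. Coussement, A. B. J. Kuijlaars and W. Van Assche, Direct and inverse spectral transform for the relativistic Toda lattice and the connection with Laurent orthogonal polynomials, Inverse Problems 18 (2002) 923--942.
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, Commun. Math. Phys. 22 (1971) 89--103.
\end{thebibliography}
\end{document}
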